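\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\XX}{{\mathsf X}}
\newcommand{\YY}{{\mathsf Y}}
\newcommand{\dist}{{\mathsf d}}
\newcommand{\mass}{{\mathsf m}}
\newcommand{\BV}{{\mathrm{BV}}}
\newcommand{\DIFF}{{\mathrm D}}
\newcommand{\per}{{\mathrm{Per}}}
\newcommand{\lip}{{\mathrm{lip}}}
\newcommand{\Lip}{{\mathrm{Lip}}}
\newcommand{\Comp}{{\mathrm{Comp}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Sloc}{{\mathcal S}_{\mathrm{loc}}}
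\newcommand{\RR}{{\mathbb R}}
\newcommand{\dd}{\,{\mathrm d}}
\let\epsilon\varepsilon

\title{A short proof of the equivalence theorem\\ for metric-valued BV-maps on PI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brena, Nobili and Pasqualetto proved that post-composition, relaxation with simple maps and duality with test plans define the same BV-maps from a PI space to a metric space, with comparable variation measures. We deduce their theorem from one gluing lemma and one pointwise estimate, without using the fine structure of sets of finite perimeter or maximal functions. The gluing lemma also shows that the relaxed variation is a measure on every metric measure space.
\end{abstract}

\tableofcontents

\section{Introduction}
A function of bounded variation on $\RR^n$ can be recognized without mentioning distributions, either through approximation by regular functions or through its restrictions to lines. Both descriptions survive on a metric measure space $(\XX,\dist,\mass)$. The first was developed by Miranda \cite{Mir}. The second was formulated with test plans by Ambrosio and Di Marino \cite{ADM}, who proved that the two agree; see \cite{APS} for a recent account.

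\medskip
This note concerns \emph{maps} $u\colon\XX\to\YY$ with values in a separable metric space $(\YY,\rho)$. Brena, Nobili and Pasqualetto \cite{BNP} compared three notions of bounded variation for such maps, which are recalled in Section \ref{sec:notions}.
\begin{itemize}
\item The class $\BV$, after \cite{Amb,Res}, asks that a single finite measure $|\DIFF u|$ dominate $|\DIFF(\varphi\circ u)|$ for all $1$-Lipschitz $\varphi\colon\YY\to\RR$.
\item The class $\BV^*$, after \cite{Amb}, asks that $u$ be a limit of locally finite-valued maps with equibounded variation. The relaxed variation is denoted by $V_u$.
\item The class $\BV_w$, after \cite{ADM}, asks that a single finite measure $|\DIFF u|_w$ control the variation of $u$ along the curves of every $\infty$-test plan.
\end{itemize}

\subsection*{Statement of results}
We give new proofs of the two main results of \cite{BNP}. The first is \cite[Theorem 1.1]{BNP}, where it is assumed in addition that $\XX$ is a PI space and that $V_u(\XX)<\infty$.

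\begin{thm}\label{thm:main1}
Let $(\XX,\dist,\mass)$ be a metric measure space, $(\YY,\rho)$ a separable metric space and $u\in L^1_\loc(\XX,\YY)$. Then $V_u$ extends from the open sets to a Borel measure on $\XX$.
\end{thm}

The second is the equivalence theorem \cite[Theorem 1.2]{BNP}.

\begin{thm}\label{thm:main2}
Let $(\XX,\dist,\mass)$ be a PI space and $(\YY,\rho,\bar y)$ a pointed separable metric space. Then
\[
\BV(\XX,\YY_{\bar y})=\BV^*(\XX,\YY_{\bar y})=\BV_w(\XX,\YY_{\bar y}).
\]
There is a constant $C$, depending only on the PI-parameters, such that every map $u$ in this class satisfies, as measures,
\[
|\DIFF u|\le V_u\le C|\DIFF u|,\qquad |\DIFF u|\le|\DIFF u|_w\le C|\DIFF u|.
\]
\end{thm}

The two lower bounds follow at once from the real-valued theory, and we obtain them as in \cite{BNP}. Everything else comes from two lemmas.
\begin{itemize}
\item[i)] \emph{Gluing} (Lemma \ref{lem:glue}). Locally simple maps given on countably many balls can be glued in one step, by cutting all the balls at a common relative radius. On average over this radius, the cost is the same as for a Lipschitz partition of unity.
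\item[ii)] \emph{A pointwise estimate} (Lemma \ref{lem:point}). Outside a null set, $\rho(u(x),u(x'))\le Cr(g_r(x)+g_r(x'))$ whenever $\dist(x,x')\le r$, where the functions $g_r$ are bounded in $L^1$.
\end{itemize}
Gluing almost optimal approximations of $u$ proves Theorem \ref{thm:main1}. Gluing constants chosen by means of ii) proves $V_u\le C|\DIFF u|$. Integrating ii) along a test plan proves $|\DIFF u|_w\le C|\DIFF u|$.

\medskip
The only earlier proof known to us is that of \cite{BNP}; the related paper \cite{CKS} compares a different pair of definitions. In \cite{BNP}, the variation of a simple map is estimated through the representation of the perimeter by the codimension-one Hausdorff measure. A Poincar\'e inequality for maps is derived from a maximal estimate by the argument of \cite{LT}, and is applied on a Whitney covering with specially chosen radii. Test plans are treated by reducing to simple maps and splitting the plan according to the times and values of the jumps. None of these steps is needed here. The results that we quote concern only real-valued functions and curves, and are stated in Section \ref{sec:prelim}.

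Both lemmas rest on known ideas. Choosing a cut by the coarea formula is classical; see \cite{Amb,AB} and \cite[Lemma 3.10]{BNP}. Partitions into ordered balls with a common random radius appear in \cite{CKR}, and random thresholds are used for Euclidean BV-partitions in \cite{LLS}. The choice of local approximations in Theorem \ref{thm:measure} follows the pattern of \cite{MS}. The function $g_r$ is a Riesz potential of the kind studied in \cite{FLW} and \cite[Chapter 5]{HK}. The telescoping sum that produces it occurs also in \cite[Proposition 4.3]{BNP}, where it is then bounded by a maximal function. Our point is to keep the sum, which is integrable, whereas the maximal function need not be. The use of difference quotients for metric-valued maps is in the spirit of \cite{KS,GT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A metric measure space $(\XX,\dist,\mass)$ is a complete separable metric space with a nonzero Borel measure that is finite on bounded sets. Balls are open, and $\lambda B_r(x)\coloneqq B_{\lambda r}(x)$. We write $f_B$ for the mean of $f$ on $B$, and $A^r\coloneqq\{\dist(\cdot,A)\le r\}$.

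Throughout, $(\YY,\rho,\bar y)$ is a pointed separable metric space, and $\varphi$ ranges over the $1$-Lipschitz functions $\YY\to\RR$. For $U\subseteq\XX$ open, a Borel map $u\colon U\to\YY$ is in $L^1(U,\YY_{\bar y})$ or $L^1_\loc(U,\YY)$ if $\rho(u,\bar y)$ is in $L^1(U)$ or $L^1_\loc(U)$, respectively. We always fix a Borel representative. Local properties, including convergence in $L^1_\loc$, are required to hold on some neighbourhood of each point.

Any family $(\mu_\alpha)$ of Borel measures has a least upper bound, namely
\begin{equation}\label{eq:sup}
\Big(\bigvee_\alpha\mu_\alpha\Big)(A)=\sup\sum_j\mu_{\alpha_j}(A_j),
\end{equation}
where the supremum is over the finite Borel partitions $(A_j)$ of $A$ and the indices $\alpha_j$. For finite Borel measures $\nu,\mu$ on $\XX$ we shall use that
\begin{equation}\label{eq:compare}
\nu(U)\le\mu(\overline U)\ \text{ for all open }U\qquad\Longrightarrow\qquad\nu\le\mu.
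\end{equation}
Indeed, taking $U=\{\dist(\cdot,K)<\delta\}$ and $\delta\to0$ gives $\nu(K)\le\mu(K)$ for closed $K$, and $\nu$ is inner regular.

\subsection{Metric valued curves and test plans}
For $\beta\in L^1((0,1),\YY)$ put $|\DIFF\beta|\coloneqq\bigvee_\varphi|\DIFF(\varphi\circ\beta)|$, and call $\beta$ a \emph{BV-curve} if this measure is finite. This is the characterization used in \cite[(2.2)]{BNP}. By \cite[Theorem 2.17]{ALS}, $|\DIFF\beta|$ is the essential variation measure of $\beta$, with representatives taken in the completion of $\YY$.\footnote{The essential variation has to be read in this way when $\YY$ is incomplete. If $\YY$ is $[0,1]$ minus the ternary Cantor set, every $\YY$-valued representative of $\beta_t=t$ has uncountably many discontinuities, hence infinite pointwise variation.}

\begin{lem}\label{lem:curve}
If $\beta\in L^1((0,1),\YY)$ and $I\subseteq(0,1)$ is open, then
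\[
|\DIFF\beta|(I)\le\liminf_{n\to\infty}\,n\int_{I\cap(0,1-1/n)}\rho(\beta_t,\beta_{t+1/n})\dd t.
\]
\end{lem}
\begin{proof}
By \eqref{eq:sup}, inner regularity and the distributional definition of the variation,
\begin{equation}\label{eq:dual}
|\DIFF\beta|(I)=\sup\sum_j\int_I\varphi_j(\beta_t)\,\zeta_j'(t)\dd t.
\end{equation}
Here the supremum is over finitely many $1$-Lipschitz $\varphi_j$ and disjointly supported $\zeta_j\in C^1_c(I)$ with $|\zeta_j|\le1$. Each such sum is the limit of $n\sum_j\int(\varphi_j(\beta_t)-\varphi_j(\beta_{t+1/n}))\zeta_j(t)\dd t$, and $\sum_j|\zeta_j|\le\chi_I$.
\end{proof}

An \emph{$\infty$-test plan} is a Borel probability measure $\pi$ on $C([0,1],\XX)$ for which there are $L,M<\infty$ such that $\pi$-a.e.\ curve is $L$-Lipschitz and, for every $t$, the law of $\gamma_t$ is at most $M\mass$. The least such $L$ and $M$ are denoted by $\Lip(\pi)$ and $\Comp(\pi)$.

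Let $u\in L^1(\XX,\YY_{\bar y})$. By Fubini's theorem, $\gamma\mapsto u\circ\gamma$ is a $\pi$-a.e.\ defined measurable map into $L^1((0,1),\YY)$. If $u\circ\gamma$ is a BV-curve for $\pi$-a.e.\ $\gamma$, we define a Borel measure on $\XX$ by
\[
\nu_{u,\pi}(A)\coloneqq\int|\DIFF(u\circ\gamma)|(\gamma^{-1}(A))\dd\pi(\gamma).
\]
For open $A$, the integrand is lower semicontinuous in the pair $(\gamma,u\circ\gamma)$ by \eqref{eq:dual}. It is therefore measurable for all Borel $A$, by a monotone class argument.

\subsection{BV-functions and PI spaces}
For $U\subseteq\XX$ open and $f\in L^1_\loc(U)$, the total variation is
\[
|\DIFF f|(U)\coloneqq\inf\Big\{\liminf_n\int_U\lip(f_n)\dd\mass\ :\ f_n\text{ locally Lipschitz on }U,\ f_n\to f\text{ in }L^1_\loc(U)\Big\},
\]
where $\lip$ is the local Lipschitz constant. We set $\per(E,\cdot)\coloneqq|\DIFF\chi_E|$. The following basic calculus holds in every metric measure space; see \cite{Mir,ADM}. The set function $|\DIFF f|$ extends to a Borel measure. On an open set, it depends only on the restriction of $f$ and is lower semicontinuous under $L^1_\loc$-convergence. Moreover, if $|\DIFF f|$ and $|\DIFF g|$ are locally finite, then
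\begin{align}
|\DIFF(af+bg+c)|&\le|a||\DIFF f|+|b||\DIFF g|&&\text{for }a,b,c\in\RR,\label{eq:linear}\\
|\DIFF(\psi f)|&\le\psi|\DIFF f|+L|f|\mass&&\text{for $L$-Lipschitz }\psi\colon\XX\to[0,1],\label{eq:leibniz}\\
|\DIFF f|(A)&=\int_\RR\per(\{f>t\},A)\dd t&&\text{for Borel }A,\label{eq:coarea}
\end{align}
the last integrand being measurable. The Leibniz rule \eqref{eq:leibniz} is the limit of $\lip(\psi f_n)\le\psi\,\lip(f_n)+L|f_n|$ along an optimal sequence, for which $\lip(f_n)\mass$ converges weakly to $|\DIFF f|$.

The next result is used only for the inequality $|\DIFF u|\le|\DIFF u|_w$.

\begin{thm}[{\cite[Theorem 1.1]{ADM}}]\label{thm:ADM}
Let $f\in L^1(\XX)$ and let $\mu$ be a finite Borel measure. Suppose that, for every $\infty$-test plan $\pi$, we have $f\circ\gamma\in\BV(0,1)$ for $\pi$-a.e.\ $\gamma$ and $\nu_{f,\pi}\le\Comp(\pi)\Lip(\pi)\mu$. Then $|\DIFF f|\le\mu$.
\end{thm}

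The formulation in \cite{ADM} also asks that $|f(\gamma_1)-f(\gamma_0)|\le|\DIFF(f\circ\gamma)|((0,1))$ for $\pi$-a.e.\ $\gamma$. This is automatic. Approximating $f$ in $L^1(\XX)$ by bounded continuous functions shows that $t\mapsto f(\gamma_t)$ is continuous from $[0,1]$ to $L^1(\pi)$, so $f(\gamma_0)$ and $f(\gamma_1)$ are $\pi$-a.e.\ the one-sided essential limits of $f\circ\gamma$.

\medskip
We call $\XX$ a \emph{PI space} if there are $\tau\ge1$ and, for each $R>0$, a constant $C_R$ such that
\[
\mass(2B)\le C_R\,\mass(B),\qquad \big(|f-f_B|\big)_B\le C_R\,s\,\big(\lip(f)\big)_{\tau B}
\]
for all balls $B$ of radius $s<R$ and all locally Lipschitz $f$. The letter $C$ denotes constants that depend only on the \emph{PI-parameters} $\tau$ and $(C_R)_R$. In a PI space the Lebesgue differentiation theorem holds \cite[Section 3.4]{HKST}. By approximation (see \cite{Mir}), every $f\in L^1(\XX)$ with $|\DIFF f|(\XX)<\infty$ satisfies
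\begin{equation}\label{eq:poincare}
\int_B|f-f_B|\dd\mass\le Cs\,|\DIFF f|(\tau B)\qquad\text{for all balls $B$ of radius }s\le2.
\end{equation}

\section{Three notions of BV-maps}\label{sec:notions}
Here we recall the definitions of \cite{BNP} and prove Theorem \ref{thm:main1}. In this section $(\XX,\dist,\mass)$ is an arbitrary metric measure space and $U,W,\Omega$ are open subsets of $\XX$.

\subsection{Post-composition with Lipschitz functions}
\begin{defn}
For $u\in L^1_\loc(U,\YY)$ put $|\DIFF u|\coloneqq\bigvee_\varphi|\DIFF(\varphi\circ u)|$. The class $\BV(\XX,\YY_{\bar y})$ consists of the maps $u\in L^1(\XX,\YY_{\bar y})$ with $|\DIFF u|(\XX)<\infty$.
\end{defn}
By \eqref{eq:sup}, this measure is local: maps that agree on an open set have the same variation there.

\subsection{Relaxation with simple maps}
A Borel map $U\to\YY$ is \emph{locally simple} if it takes finitely many values near each point. Such maps have countable range, and their collection is denoted by $\Sloc(U,\YY)$.

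\begin{defn}
For $u\in L^1_\loc(\Omega,\YY)$ and $U\subseteq\Omega$ put
\[
V_u(U)\coloneqq\inf\Big\{\liminf_n|\DIFF u_n|(U)\ :\ u_n\in\Sloc(U,\YY),\ \rho(u_n,u)\to0\text{ in }L^1_\loc(U)\Big\},
\]
with $V_u(\varnothing)=0$. The class $\BV^*(\XX,\YY_{\bar y})$ consists of the maps $u\in L^1(\XX,\YY_{\bar y})$ with $V_u(\XX)<\infty$.
\end{defn}

\subsubsection{Variation of simple maps}
The first lemma bounds the variation of a simple map without asking which of its level sets are adjacent.

\begin{lem}\label{lem:simple}
Let $(G_k)$ be a countable, locally finite Borel partition of $U$ into sets of locally finite perimeter, and let $w\equiv a_k\in\YY$ on $G_k$. Then, for every Borel map $u\colon U\to\YY$,
\[
|\DIFF w|\le\sum_k\rho(a_k,u)\,\per(G_k,\cdot).
\]
\end{lem}
\begin{proof}
If $u\equiv y$ is constant, apply \eqref{eq:linear} to the locally finite sum $\varphi\circ w=\varphi(y)+\sum_k(\varphi(a_k)-\varphi(y))\chi_{G_k}$ and take the supremum over $\varphi$. If $u$ has countable range, restrict the inequality for each value $y$ to $\{u=y\}$ and sum over $y$. A general $u$ is uniformly within $\epsilon$ of a Borel map with countable range, since $\YY$ is separable. This gives the claim up to the error $\epsilon\sum_k\per(G_k,\cdot)$. The last sum is a locally finite measure, so we can let $\epsilon\to0$.
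\end{proof}

The second lemma bounds the perimeter created by cutting a set along a level of a Lipschitz function.

\begin{lem}\label{lem:cut}
Let $F\subseteq W$ have locally finite perimeter in $W$, and let $\psi\colon\XX\to[0,1]$ be $L$-Lipschitz. Then there are Borel measures $\sigma_t$ on $W$, depending measurably on $t\in(0,1)$, such that
\[
\per(F\cap\{\psi>t\},\cdot)\le\per(F,\cdot)+\sigma_t,\qquad\int_0^1\sigma_t\dd t\le L\,\mass\mres F.
\]
\end{lem}
\begin{proof}
Let $\sigma_t$ be the restriction of $\per(F\cap\{\psi>t\},\cdot)$ to $\{\psi\le t\}$. Since $\{\psi>t\}$ is open, locality gives
\[
\per(F\cap\{\psi>t\},\cdot)=\per(F,\cdot)\mres\{\psi>t\}+\sigma_t.
\]
The sets on the left are the superlevel sets of $\psi\chi_F$. Thus $\sigma_t$ is measurable in $t$, and \eqref{eq:coarea} and \eqref{eq:leibniz} yield
\[
\psi\,\per(F,\cdot)+\int_0^1\sigma_t\dd t=|\DIFF(\psi\chi_F)|\le\psi\,\per(F,\cdot)+L\,\mass\mres F.
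\]
Cancel the $\sigma$-finite measure $\psi\,\per(F,\cdot)$.
\end{proof}

To a finite or infinite sequence of balls $B_i=B_{r_i}(x_i)$, $i\ge1$, we associate $\psi_0\coloneqq0$ and
\[
\psi_i\coloneqq\max_{j\le i}\,\min\Big\{1,\Big(2-\frac{\dist(\cdot,x_j)}{r_j}\Big)^{+}\Big\},\qquad\eta_i\coloneqq\psi_i-\psi_{i-1},\qquad L_i\coloneqq\max_{j\le i}\frac1{r_j}.
\]
Both $\psi_{i-1}$ and $\psi_i$ are $L_i$-Lipschitz, and $\psi_i=1$ on $B_1\cup\dots\cup B_i$. Each $\eta_i$ is nonnegative and vanishes outside $2B_i$, and $\sum_i\eta_i\le1$.

\begin{lem}[Gluing]\label{lem:glue}
Let the balls $B_i$ cover $U$, and put $W_i\coloneqq U\cap3B_i$. Let $v_i\in\Sloc(W_i,\YY)$ satisfy $|\DIFF v_i|(W_i)<\infty$. Given a Borel map $u\colon U\to\YY$, put $e_i\coloneqq\int_{W_i}\rho(v_i,u)\dd\mass$. Then there is $w\in\Sloc(U,\YY)$ with
\begin{equation}\label{eq:glue}
\int_U\rho(w,u)\dd\mass\le\sum_ie_i,\qquad|\DIFF w|(U)\le\sum_i\int_{W_i}\eta_i\dd|\DIFF v_i|+2\sum_iL_ie_i.
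\end{equation}
\end{lem}
\begin{proof}
\textbf{Step 1: construction.} For $t\in(0,1)$ the sets
\[
E_{i,t}\coloneqq U\cap\{\psi_{i-1}\le t<\psi_i\}\subseteq U\cap 2B_i
\]
partition $U$. Define $w_t\coloneqq v_i$ on $E_{i,t}$. Every $w_t$ satisfies the first inequality in \eqref{eq:glue}.

For $a$ in the range of $v_i$, put $F_{i,a}\coloneqq\{v_i=a\}\subseteq W_i$ and $G_{i,a,t}\coloneqq F_{i,a}\cap E_{i,t}$. The partition $(G_{i,a,t})_{i,a}$ of $U$ is locally finite. Indeed, $B_j$ misses $E_{i,t}$ for $i>j$. For fixed $i$, each point of $U$ either lies in $W_i$, where $v_i$ is locally simple, or has a neighbourhood that misses $2B_i$. In particular $w_t\in\Sloc(U,\YY)$.

\medskip\noindent\textbf{Step 2: perimeter of the pieces.} Each $F_{i,a}$ has locally finite perimeter in $W_i$, because near any point $\chi_{F_{i,a}}=(1-\rho(v_i,a)/\delta)^+$ for some $\delta>0$. The indicator of $G_{i,a,t}$ is the difference of those of $F_{i,a}\cap\{\psi_i>t\}$ and $F_{i,a}\cap\{\psi_{i-1}>t\}$. Two applications of Lemma \ref{lem:cut} therefore give measures $\sigma_{i,a,t}$ on $W_i$ with
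\begin{equation}\label{eq:pieces}
\per(G_{i,a,t},\cdot)\le2\,\per(F_{i,a},\cdot)+\sigma_{i,a,t}\ \text{ on }W_i,\qquad\int_0^1\sigma_{i,a,t}\dd t\le2L_i\,\mass\mres F_{i,a}.
\end{equation}
Also, $\per(G_{i,a,t},\cdot)$ vanishes near $U\setminus W_i$. Hence, for a.e.\ $t$, all the pieces have locally finite perimeter in $U$.

Let $\Sigma_t\coloneqq U\cap\bigcup_j\{\psi_j=t\}$. A $\sigma$-finite measure charges at most countably many level sets of a function. So, for a.e.\ $t$, the set $\Sigma_t$ is null for all the measures $\per(F_{i,a},\cdot)$.

\medskip\noindent\textbf{Step 3: averaging.} Let $t$ have both properties from Step 2. The set $U\setminus\Sigma_t$ is covered by the open sets $U\cap\{\psi_{i-1}<t<\psi_i\}\subseteq E_{i,t}$, on which $|\DIFF w_t|=|\DIFF v_i|$. On $\Sigma_t$ we use Lemma \ref{lem:simple} and \eqref{eq:pieces}. Together these give
\[
|\DIFF w_t|(U)\le\sum_i|\DIFF v_i|(E_{i,t})+\sum_{i,a}\int_{W_i}\rho(a,u)\dd\sigma_{i,a,t}.
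\]
Integrate the right-hand side over $t\in(0,1)$. Since $\int_0^1\chi_{E_{i,t}}\dd t=\eta_i$ on $U$, the first sum contributes $\sum_i\int_{W_i}\eta_i\dd|\DIFF v_i|$. By \eqref{eq:pieces}, the second contributes at most
\[
\sum_{i,a}2L_i\int_{F_{i,a}}\rho(a,u)\dd\mass=2\sum_iL_ie_i.
\]
Thus $w=w_t$ satisfies \eqref{eq:glue} for some $t$.
\end{proof}

\subsubsection{Variation measure}
Theorem \ref{thm:main1} is the case $\Omega=\XX$ of the following statement.

\begin{thm}\label{thm:measure}
Let $u\in L^1_\loc(\Omega,\YY)$. Then $A\mapsto\inf\{V_u(U):A\subseteq U\subseteq\Omega,\ U\text{ open}\}$ is a Borel measure on $\Omega$ that extends $V_u$. We denote it again by $V_u$.
\end{thm}
\begin{proof}
Restricting competitors shows that $V_u$ is monotone, and superadditive on disjoint open sets. It suffices to prove that
\begin{equation}\label{eq:subadd}
V_u(U)\le\sum_{k\ge1}V_u(U_k)\qquad\text{whenever }U=\bigcup_{k\ge1}U_k\text{ with }U_k\subseteq\Omega\text{ open}.
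\end{equation}
The formula in the statement then defines an outer measure that is additive on sets at positive distance, and Carath\'eodory's criterion applies.

Assume that the sum in \eqref{eq:subadd} is finite and fix $\epsilon>0$. For each $k$ take $u_{k,n}\in\Sloc(U_k,\YY)$ converging to $u$ in $L^1_\loc(U_k)$, with $|\DIFF u_{k,n}|(U_k)\le V_u(U_k)+2^{-k}\epsilon$ for all $n$. By separability, $U$ is covered by a sequence of balls $B_i$ such that, for suitable indices $k(i)$,
\[
3B_i\subseteq U_{k(i)},\qquad\lim_n\int_{3B_i}\rho(u_{k(i),n},u)\dd\mass=0.
\]
Put $c_i\coloneqq\liminf_n\int\eta_i\dd|\DIFF u_{k(i),n}|$. Since $\sum_i\eta_i\le1$, Fatou's lemma for series gives
\[
\sum_{i\,:\,k(i)=k}c_i\le V_u(U_k)+2^{-k}\epsilon.
\]
For each $i$ let $v_i$ be the restriction of $u_{k(i),n}$ to $3B_i$, with $n=n(i)$ chosen so that
\[
\int\eta_i\dd|\DIFF v_i|\le c_i+2^{-i}\epsilon,\qquad(1+2L_i)\int_{3B_i}\rho(v_i,u)\dd\mass\le2^{-i}\epsilon.
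\]
Lemma \ref{lem:glue} provides $w\in\Sloc(U,\YY)$ with $\int_U\rho(w,u)\dd\mass\le\epsilon$ and $|\DIFF w|(U)\le\sum_kV_u(U_k)+3\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:subadd}.
\end{proof}

\subsection{Weak duality with test plans}
\begin{defn}
A map $u\in L^1(\XX,\YY_{\bar y})$ belongs to $\BV_w(\XX,\YY_{\bar y})$ if there is a finite Borel measure $\mu$ such that, for every $\infty$-test plan $\pi$, the composition $u\circ\gamma$ is a BV-curve for $\pi$-a.e.\ $\gamma$ and
\[
\nu_{u,\pi}\le\Comp(\pi)\Lip(\pi)\,\mu.
\]
The least such $\mu$ is denoted by $|\DIFF u|_w$.
\end{defn}

\section{Equivalent characterizations}
In this section $(\XX,\dist,\mass)$ is a PI space. Theorem \ref{thm:main2} is the combination of Proposition \ref{prop:lower} with Theorems \ref{thm:relax} and \ref{thm:plans}.

\subsection{A pointwise estimate}
\begin{lem}\label{lem:point}
Let $u\in\BV(\XX,\YY_{\bar y})$. There are an $\mass$-null Borel set $N$ and Borel functions $g_r\colon\XX\to[0,\infty]$, $0<r\le1$, such that
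\begin{align}
\rho(u(x),u(x'))&\le Cr\big(g_r(x)+g_r(x')\big)&&\text{if }x,x'\notin N\text{ and }\dist(x,x')\le r,\label{eq:point}\\
\int_Ag_r\dd\mass&\le C|\DIFF u|(A^{2\tau r})&&\text{for every Borel set }A.\label{eq:mass}
\end{align}
\end{lem}
\begin{proof}
Define
\[
h_s(x)\coloneqq\frac{|\DIFF u|(B_{\tau s}(x))}{\mass(B_s(x))}\quad(0<s\le2),\qquad g_r\coloneqq\sum_{k\ge0}2^{-k}h_{2^{1-k}r}.
\]
By doubling, $\mass(B_{\tau s}(z))\le C\mass(B_s(x))$ whenever $\dist(x,z)<\tau s$. Hence, by Fubini's theorem,
\[
\int_Ah_s\dd\mass=\int_{A^{\tau s}}\int_{A\cap B_{\tau s}(z)}\frac{\dd\mass(x)}{\mass(B_s(x))}\dd|\DIFF u|(z)\le C|\DIFF u|(A^{\tau s}).
\]
Summing the series gives \eqref{eq:mass}.

Let $(y_n)$ be dense in $\YY$ and put $f_n\coloneqq\rho(u,y_n)-\rho(\bar y,y_n)\in L^1(\XX)$. Choose $N$ so that each point outside $N$ is a Lebesgue point of every $f_n$. Fix $f=f_n$, so that $|\DIFF f|\le|\DIFF u|$. If $B'\subseteq B_s(x)$ is a ball of radius $s/2\le1$, doubling and \eqref{eq:poincare} give
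\[
|f_{B'}-f_{B_s(x)}|\le\frac1{\mass(B')}\int_{B_s(x)}|f-f_{B_s(x)}|\dd\mass\le Cs\,h_s(x).
\]
For $x,x'$ as in \eqref{eq:point}, apply this to each pair of consecutive balls in the chain
\[
\cdots\subseteq B_{r/2}(x)\subseteq B_r(x)\subseteq B_{2r}(x)\supseteq B_r(x')\supseteq B_{r/2}(x')\supseteq\cdots.
\]
Summing, we get $|f_n(x)-f_n(x')|\le Cr(g_r(x)+g_r(x'))$. The supremum over $n$ of the left-hand side is $\rho(u(x),u(x'))$.
\end{proof}

\subsection{Proof of equivalences}
\begin{prop}\label{prop:lower}
If $u\in\BV^*(\XX,\YY_{\bar y})$, then $|\DIFF u|\le V_u$. If $u\in\BV_w(\XX,\YY_{\bar y})$, then $|\DIFF u|\le|\DIFF u|_w$. In either case $u\in\BV(\XX,\YY_{\bar y})$.
\end{prop}
\begin{proof}
Fix $\varphi$, where we may assume $\varphi(\bar y)=0$. In the first case, lower semicontinuity gives $|\DIFF(\varphi\circ u)|(U)\le\liminf_n|\DIFF u_n|(U)$ for every sequence $(u_n)$ admissible for $V_u(U)$. Hence $|\DIFF(\varphi\circ u)|$ is dominated by the measure $V_u$ of Theorem \ref{thm:measure}. In the second case, $|\DIFF(\varphi\circ u\circ\gamma)|\le|\DIFF(u\circ\gamma)|$, so Theorem \ref{thm:ADM} gives $|\DIFF(\varphi\circ u)|\le|\DIFF u|_w$. Now take the supremum over $\varphi$.
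\end{proof}

\begin{thm}\label{thm:relax}
If $u\in\BV(\XX,\YY_{\bar y})$, then $u\in\BV^*(\XX,\YY_{\bar y})$ and $V_u\le C|\DIFF u|$.
\end{thm}
\begin{proof}
Let $U$ be open and nonempty, and let $0<r\le1/6$. Take a maximal $r$-separated subset $\{x_i\}$ of $U$. The balls $B_i\coloneqq B_r(x_i)$ cover $U$, and $\sum_i\chi_{3B_i}\le C\chi_{U^{3r}}$ by doubling. Choose $z_i\in3B_i\setminus N$ with $g_{6r}(z_i)\le(g_{6r})_{3B_i}$. By \eqref{eq:point} and \eqref{eq:mass},
\[
\sum_i\int_{3B_i}\rho(u(z_i),u)\dd\mass\le Cr\sum_i\int_{3B_i}g_{6r}\dd\mass\le Cr\,|\DIFF u|(U^{15\tau r}).
\]
Apply Lemma \ref{lem:glue} to the constant maps $v_i\equiv u(z_i)$. Since $|\DIFF v_i|=0$ and $L_i=1/r$, we obtain $u_r\in\Sloc(U,\YY)$ with
\[
\int_U\rho(u_r,u)\dd\mass\le Cr\,|\DIFF u|(\XX),\qquad|\DIFF u_r|(U)\le C|\DIFF u|(U^{15\tau r}).
\]
Letting $r\to0$ gives $V_u(U)\le C|\DIFF u|(\overline U)$. In particular the measure $V_u$ is finite, and \eqref{eq:compare} concludes the proof.
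\end{proof}

\begin{thm}\label{thm:plans}
If $u\in\BV(\XX,\YY_{\bar y})$, then $u\in\BV_w(\XX,\YY_{\bar y})$ and $|\DIFF u|_w\le C|\DIFF u|$.
\end{thm}
\begin{proof}
Let $\pi$ be an $\infty$-test plan and $L\coloneqq\Lip(\pi)$. We may assume $L>0$, since otherwise $\pi$-a.e.\ curve is constant. For $\pi$-a.e.\ $\gamma$, the curve is $L$-Lipschitz, $u\circ\gamma$ is integrable, and $\gamma_t\notin N$ for a.e.\ $t$. Fix such a curve and an open set $U\subseteq\XX$, and put $r_n\coloneqq L/n$ for $n\ge L$.

If $\gamma_t\in U$ and $t<1-1/n$, then $\gamma_t$ and $\gamma_{t+1/n}$ lie in $U^{r_n}$ and are at distance at most $r_n$. Lemma \ref{lem:curve} and \eqref{eq:point} therefore give
\[
|\DIFF(u\circ\gamma)|(\gamma^{-1}(U))\le CL\liminf_n\int_0^1(\chi_{U^{r_n}}\,g_{r_n})(\gamma_t)\dd t.
\]
By Fatou's lemma and \eqref{eq:mass}, the $\pi$-integral of the right-hand side is at most
\[
CL\,\Comp(\pi)\liminf_n\int_{U^{r_n}}g_{r_n}\dd\mass\le CL\,\Comp(\pi)\,|\DIFF u|(\overline U).
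\]
The choice $U=\XX$ shows that $u\circ\gamma$ is a BV-curve for $\pi$-a.e.\ $\gamma$ and that $\nu_{u,\pi}$ is finite. Then \eqref{eq:compare} yields $\nu_{u,\pi}\le C\,\Comp(\pi)\Lip(\pi)|\DIFF u|$.
\end{proof}

\end{document}
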